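# A Non-Perturbative First-Order Electroweak Phase Transition from Large Hidden Sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resummed perturbation theory indicates that hidden-sector scalars coupled to the Higgs boson make the electroweak transition first order. We prove this for large hidden sectors in the thermal lattice theory, with dynamical $SU(2)\times U(1)$ fields and arbitrary gauge and Higgs self-couplings. For $N\to\infty$ scalars with portal couplings $\zeta_i\to0$ and $\sum_i\zeta_i^3$ fixed, we obtain the exact effective potential of the condensate $\langle H^\dagger H\rangle$. Degenerate minima of this potential give a true discontinuity at large but finite $N$. For scalars without self-interactions and with thermal masses $M_i$, the condition is $\chi\,T\sum_i\zeta_i^4/(4\pi M_i)>1$, where $\chi$ is the non-perturbative Higgs susceptibility of the visible sector alone. The transition can be made arbitrarily strong at any value of the Higgs self-coupling.

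## I. Introduction

Electroweak baryogenesis needs a first-order phase transition, whereas the Standard Model (SM) has a crossover [1,2]. A simple remedy is a hidden sector of singlet scalars with interactions $\zeta_i^2H^\dagger H\,S_i^2$. Espinosa, Konstandin, No and Quirós [3], building on Ref. [4], found that about twelve such scalars with $\zeta\gtrsim0.9$ give a strongly first-order transition. Their evidence was the one-loop potential with daisy resummation.

Later work extended the one-loop analysis to general $O(N)$ sectors [5] and added higher orders through effective field theory [6,7]. Large-$N$ methods have also been applied to purely scalar models [8]. Perturbation theory cannot, however, decide the order of the transition, because it fails in the symmetric phase of the gauge theory [9]. Indeed, lattice simulations with one singlet find a crossover at points where perturbation theory predicts a first-order transition [10]. We know of no non-perturbative result for many singlets coupled to the electroweak theory, and of no proof for any number of them.

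In this paper we solve the model when the hidden sector is large and each of its members is weakly coupled. No expansion is made in the visible couplings. We prove that the first-order transition exists at finite $N$, and we express its onset and strength through the equation of state of the visible sector. The results hold at any fixed lattice spacing. We do not estimate how large $N$ must be, so the benchmark $N=12$ of Ref. [3] is not covered.

Several ideas come from earlier work. The mechanism resembles that of Larkin and Pikin for compressible solids [11], and the limiting potential is of the Lebowitz–Penrose type [12]. Effective potentials for $H^\dagger H$ were studied in Ref. [13]. The proof uses chessboard estimates [14] and the strategy of Refs. [15]. The closest rigorous result we know is that of He, Jauslin, Lebowitz and Peled [16], where a long-range attraction is put in by hand and the short-range forces are cut at the boundaries of boxes. Here the action is local and uncut, and the long-range attraction must be derived from it.

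Section II defines the model and its limiting potential. Section III states and proves the main result and works out its consequences. Section IV gives our conclusions.

## II. The Model

### A. Lattice Action

We use a periodic lattice of unit spacing with $\Omega=L^3N_t$ sites and temperature $T=1/N_t$. Here $L$ is a power of two and $N_t$ is a fixed multiple of four. Everything below also applies to the dimensionally reduced theory, in which the fermions have been integrated out. In that case one omits the time direction and sets $N_t=T=1$.

With $X_z=H^\dagger(z)H(z)$, the visible action without its mass term is

$$
\mathcal S_{\rm vis}=\mathcal S_W+\sum_{z,\mu}|U_{z\mu}H(z+\hat\mu)-H(z)|^2+\lambda\sum_zX_z^2 . \tag{1}
$$

The Wilson action $\mathcal S_W$ of compact $SU(2)\times U(1)$ has arbitrary positive couplings, and $\lambda>0$. Adding $N$ real singlets, we take

$$
\mathcal S=\mathcal S_{\rm vis}+\sum_z\big[(h+Y_z)X_z+v(Y_z)\big]+\frac12\sum_{i,z}\big[(\nabla S_i)^2+\zeta_i^2\rho_i(S_i^2-G)\big], \tag{2}
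$$

$$
Y_z=\sum_i\zeta_i^2\big(S_i(z)^2-G\big),\qquad v(y)=\frac r2y+\frac\gamma4y^2 . \tag{3}
$$

The constant $G=\int_p1/\hat p^2$ is the massless tadpole. We write $\hat p^2=\sum_\mu4\sin^2(p_\mu/2)$, and $\int_p$ is the normalized Matsubara sum and Brillouin-zone integral. The mass splittings satisfy $0=\rho_1\le\rho_i\le\rho_{\max}$.

For $\gamma=0$ and $r>0$, Eq. (2) is the model of Ref. [3] up to a constant, with $m^2=h-G\sum_i\zeta_i^2$ and $m_{S_i}^2=\zeta_i^2(r+\rho_i)$. We also allow $\gamma>0$ with any real $r$. This is the quartic term generated by Higgs loops, and it permits a negative bare mass that cancels the vacuum part of $\langle X\rangle$. The transition is crossed by varying $h$, which is the parameter that tracks the temperature in the reduced theory.

We consider a sequence of hidden sectors with $\max_i\zeta_i\to0$, such that the measures $T\sum_i\zeta_i^3\delta_{\rho_i}$ converge weakly to a measure of total mass $n\in(0,\infty)$. Thus

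$$
\frac T{12\pi}\sum_i\zeta_i^3(\rho_i+\sigma)^{3/2}\ \longrightarrow\ a(\sigma),\qquad \sum_i\zeta_i^4\to0 , \tag{4}
$$

for $\sigma\ge0$, with $a$ strictly convex. In the universal case, $\zeta_i=\zeta$ and $\rho_i=0$, one has $N\zeta^3T\to n$ and $a(\sigma)=n\sigma^{3/2}/12\pi$.

### B. Finite Temperature Potential

The visible sector enters through its free energy at mass parameter $u$,

$$
f_L(u)=-\Omega^{-1}\ln\big\langle e^{-u\sum_zX_z}\big\rangle_{\rm vis},
$$

which is concave and increasing. The gradient term in Eq. (1) lies between $0$ and $16\sum_zX_z$. Up to constants, $f_L(u)$ therefore lies between the single-site free energies at $u$ and at $u+16$. This gives

$$
f_L(u)=-\frac{\min(u,0)^2}{4\lambda}+O(1+|u|), \tag{5}
$$

uniformly in $L$.

Let $d\nu$ be Lebesgue measure on the $S_i$, weighted by the last term of Eq. (2). We fix its field-independent normalization so that, for $\sigma>0$,

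$$
A(\sigma)\equiv\lim_{L\to\infty}\frac1\Omega\ln\int d\nu\,e^{-\frac\sigma2\sum_zY_z}
=\frac12\sum_i\int_p\psi\!\left(\frac{\zeta_i^2(\rho_i+\sigma)}{\hat p^2}\right), \tag{6}
$$

where $\psi(t)=t-\ln(1+t)$. The function $\psi$ is increasing and $\hat p^2\ge4|\mathbf p|^2/\pi^2$, so $\int_p\psi(m^2/\hat p^2)\le Cm^3$ for all $m$. As $m\to0$, the non-static modes contribute $O(m^4)$. The static mode gives $Tm^3/6\pi$ to leading order, by rescaling $\mathbf p$ and dominated convergence. Hence

$$
A(\sigma)\le C(1+\sigma^{3/2}),\qquad A\to a,\qquad A'\to a' , \tag{7}
$$

where the last limit follows from convexity.

Let $F_{N,L}(h)$ be the free energy per site of Eq. (2) with these normalizations. Both $f_L$ and $F_{N,L}$ are concave and locally bounded uniformly in $L$; for $F_{N,L}$ this follows from the bounds in Sec. III B. We fix any sequence $L\to\infty$ along which they converge for all $N$, and call the limits $f$ and $F_N$. The condensate is $\langle H^\dagger H\rangle=F_N'(h)$.

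The potential that will govern the transition is

$$
V(x)=V_{\rm SM}(x)+hx+V_{\rm hid}(x),\qquad V_{\rm SM}(x)=\sup_u\,[f(u)-ux], \tag{8}
$$

for $x\ge0$. The first term is the exact, gauge-invariant potential of the visible sector. It is convex and, by Eq. (5), grows quadratically. The hidden contribution is

$$
V_{\rm hid}(x)=\begin{cases}-a(r+2x),&\gamma=0,\\[2pt] \displaystyle\max_{\sigma\ge0}\Big[-a(\sigma)-\frac{(r+2x-\sigma)^2}{4\gamma}\Big],&\gamma>0,\end{cases} \tag{9}
$$

which is strictly concave and $C^1$. When $r+2x>2\gamma a'(0)$, the thermal masses $M_i$ follow from the gap equation

$$
\sigma+2\gamma a'(\sigma)=r+2x,\qquad M_i^2=\zeta_i^2(\rho_i+\sigma). \tag{10}
$$

For $\gamma=0$, Eq. (9) is the ring term $-\frac T{12\pi}\sum_iM_i^3$, evaluated with the full condensate.

The proof uses an equivalent form of Eq. (8). Define

$$
K(y)=\max_{\sigma\ge0}\Big[-\frac{\sigma y}2-a(\sigma)\Big],\qquad \Phi(y)=f(h+y)+v(y)+K(y), \tag{11}
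$$

and let $\sigma(y)$ be the maximizer. The function $K$ is convex and $C^1$, and it grows like $|y|^3$ as $y\to-\infty$. Now consider

$$
V_{\rm SM}(x)+(h+y)x+v(y)+K(y).
$$

By Legendre duality, minimizing over $y$ gives $V(x)$, and minimizing over $x$ gives $\Phi(y)$. Let $\Phi_0$ be the common minimum and $\mathcal M$ the compact set of minimizing pairs $(x,y)$.

On $\mathcal M$ we have $y=V'_{\rm hid}(x)$, which decreases strictly with $x$. Moreover, a concave function plus a $C^1$ function cannot have a kink at a minimum. Hence $f$ is differentiable at $h+y$, and $x=f'(h+y)$.

## III. Phase Structure with Hidden-Sector Scalars

### A. Electroweak Phase Transition

Our main result holds for all the couplings allowed in Sec. II A.

**Theorem.**

(i) *For every $h$, $F_N(h)\to\min_xV(x)$ as $N\to\infty$.*

(ii) *Suppose that at $h=h_c$ the potential has global minima $x_-<x_+$, with no global minimum between them. Then for every sufficiently large $N$ the condensate is discontinuous at some point $h_N$. These points satisfy $h_N\to h_c$ and*

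$$
F_N'(h_N-0)\ge x_+-o(1),\qquad F_N'(h_N+0)\le x_-+o(1). \tag{12}
$$

*Both relations are equalities if $x_\pm$ are the only global minima. Such an $h_c$ exists if and only if $V_{\rm SM}+V_{\rm hid}$ is not convex.*

(iii) *If $V$ has a single global minimum at $h$, then any discontinuities at points $h_N\to h$ tend to zero in size.*

Part (ii) does not follow from part (i), since smooth free energies can converge to a function with a kink. The proof occupies the next three subsections. It shows that $Y_z$ varies slowly and acts as a local shift of the Higgs mass. Reflection positivity then lets us integrate out the visible sector without solving it.

Throughout the proof, $h_N\to h$ is an arbitrary convergent sequence and $F_N$ stands for $F_N(h_N)$. Asymptotic bounds on probabilities are understood with the upper limit $L\to\infty$ taken first, at fixed $N$.

### B. Chessboard Bounds

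We use two published results. First, the lattice gauge-Higgs measure is reflection positive across planes that bisect links, for gauge-invariant observables [17]. The full measure inherits this property for functions of $X$ and $S_i$, because it only adds single-site terms and a nearest-neighbour ferromagnetic coupling.

Second, reflection positivity implies the chessboard estimate [14]. Tile the lattice with copies of a box $B$, using either one copy or an even number of copies in each direction. For a non-negative observable $O$ in $B$, let $O_b$ be its image in box $b$ under successive reflections. Then, for any set of distinct boxes,

$$
\Big\langle\prod_bO^{(b)}_b\Big\rangle\le\prod_b\omega(O^{(b)}),\qquad \omega(O)\equiv\Big\langle\prod_{{\rm all}\ b}O_b\Big\rangle^{|B|/\Omega}. \tag{13}
$$

On events, the weight $\omega$ is monotone and subadditive.

Applying Eq. (13) to the visible measure with single-site boxes gives

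$$
\big\langle e^{-\sum_zu_zX_z}\big\rangle_{\rm vis}\le e^{-\sum_zf_L(u_z)}
$$

for arbitrary $u_z$. Therefore, in the full theory, every event $E$ that depends only on $Y$ obeys, for all real $t$,

$$
\big\langle 1_E\,e^{t\sum_zX_z}\big\rangle\le e^{\Omega F_{N,L}}\int d\nu\,1_E\,\exp\Big\{-\sum_z\big[f_L(h_N+Y_z-t)+v(Y_z)\big]\Big\}. \tag{14}
$$

**Upper bound on the free energy.** Let $y$ minimize $\Phi$ and take $\sigma>\sigma(y)$, so that $-2a'(\sigma)<y$. Let $Q$ be the normalized Gaussian measure proportional to $e^{-\sigma\sum Y/2}d\nu$, translated by a constant $c$ in the field $S_1$.

Before the translation, $\langle Y\rangle=-2A'(\sigma)$. For large $N$ we can therefore choose $c$ so that $\langle Y\rangle_Q=y$, with $\zeta_1^2c^2$ bounded. Since $\rho_1=0$, the translation leaves $\nu$ invariant. The relative entropy of $Q$ with respect to $\nu$ is then $\sigma A'-A$ per site. In addition,

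$$
{\rm Var}_QY\le2G^2\sum_i\zeta_i^4+4G\zeta_1^4c^2\to0 .
$$

We apply the Gibbs variational inequality to the product of $Q$ and the visible measure at mass parameter $h_N+y$. The portal term factorizes, and

$$
F_N\le f(h_N+y)+v(y)+\sigma A'(\sigma)-A(\sigma)+\tfrac\gamma4{\rm Var}_QY .
$$

As $\sigma\downarrow\sigma(y)$, the combination $\sigma a'-a$ tends to $K(y)$. Hence

$$
\limsup_NF_N\le\Phi_0 . \tag{15}
$$

**Boxes with nearly constant $Y$.** Let $X_B$ be the average of $X$ over $B$. For an interval $I$ and real $t,\xi$, let $E(I,t,\xi)$ be the event that $Y_z\in I$ throughout $B$ and $t(X_B-\xi)\ge0$. For $t=0$ the second condition is empty.

If this event occurs in every box, then $1\le e^{t\sum X-t\xi\Omega}$. We use this inequality in Eq. (14), multiply and divide the integrand by $e^{-\sigma\sum Y/2}$, and apply Eq. (6). For bounded $I$ and any $\sigma>0$, the result is

$$
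\frac{\ln\omega(E)}{|B|}\le F_N+A(\sigma)-t\xi+\sup_{y\in I}\Big[\frac{\sigma y}2-f(h_N+y-t)-v(y)\Big]. \tag{16}
$$

Given $y_0,t,\xi$ and $\varepsilon>0$, choose $\sigma>0$ close to $\sigma(y_0)$. By continuity there is an open interval $I\ni y_0$, independent of $B$, such that for large $N$

$$
\frac{\ln\omega(E)}{|B|}\le F_N-\big[f(h+y_0-t)+t\xi+v(y_0)+K(y_0)\big]+\varepsilon . \tag{17}
$$

**Large fields.** Take $B$ to be one site and $t=0$.

For $I=(R,\infty)$ with $R>0$, repeat the derivation of Eq. (16) using $f_L(h_N+y)\ge f_L(h_N)$. Choose $\sigma=1$ if $\gamma>0$ and $\sigma=r/2$ if $\gamma=0$. The bound tends to $-\infty$ as $R\to\infty$.

For $I=[-j-1,-j]$ with $j\ge1$, choose $\sigma=\kappa j^2$ with a small fixed $\kappa$. Equations (5), (7) and (15) bound the right side of Eq. (16) by $C(1+j^2)-\kappa j^3/4$. Only finitely many $j$ occur for each $N$, because $Y\ge-G\sum_i\zeta_i^2$. Subadditivity then gives

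$$
\lim_{R\to\infty}\limsup_N\ \omega(|Y_0|>R)=0 . \tag{18}
$$

**Rough links.** Call a link $\delta$-rough if $Y$ changes by more than $\delta$ across it. Let $B=\{z,z+e\}$, and let $E$ be the event that $Y_z-Y_{z+e}>\delta$ and both values lie in $[-R,R]$.

If $E$ occurs in every box, then $\sum_zs_zY_z\ge\delta\Omega/2$. Here $s_z=\sqrt2\cos(q\cdot z+\pi/4)$, with $q=\pi e/2$, is the periodic sign pattern $+,-,-,+$. On $[-R,R]$ we also have $f_L(h_N+y)+v(y)\ge y/2-C_R$. For any $\tau>0$, Eq. (14) therefore gives

$$
\omega(E)^{\Omega/2}\le e^{\Omega(F_{N,L}+C_R-\tau\delta/4)}\int d\nu\,e^{-\frac12\sum_z(1-\tau s_z)Y_z}.
$$

Since $\sum_zs_z=0$, the Gaussian integral equals its value at $\tau=0$ times $\prod_i\det(1-D_i)^{-1/2}$, where

$$
D_i=\tau\zeta_i^2\,C_i^{1/2}\,s\,C_i^{1/2},\qquad C_i(p)=\big[\hat p^2+\zeta_i^2(\rho_i+1)\big]^{-1}.
$$

At least one of the momenta $p$ and $p+q$ has $\hat p^2\ge4\sin^2(\pi/8)>1/2$. Thus the smaller of $C_i(p)$ and $C_i(p+q)$ is at most $2$, and the larger is at most $\zeta_i^{-2}$. It follows that $\|D_i\|\le2\tau\zeta_i$, that ${\rm Tr}\,D_i=0$, and that

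$$
{\rm Tr}\,D_i^2=\tau^2\zeta_i^4\sum_pC_i(p)C_i(p+q)\le4\tau^2\zeta_i^4\sum_pC_i(p).
$$

For large $N$ we have $\|D_i\|\le1/2$, so $-\ln\det(1-D_i)\le{\rm Tr}\,D_i^2$. Taking $L\to\infty$, we find

$$
\tfrac12\ln\omega(E)\le F_N+C_R+A(1)-\frac{\tau\delta}4+2\tau^2G\sum_i\zeta_i^4 . \tag{19}
$$

Letting $N\to\infty$ and then $\tau\to\infty$ shows that $\omega(E)\to0$. The opposite sign of the difference is treated in the same way.

It remains to remove the restriction to $[-R,R]$. By Eq. (13), the two-site weight of $\{|Y_z|>R\}$ is at most its one-site weight, which Eq. (18) controls. Writing $b_N(\delta)$ for the largest two-site weight of a $\delta$-rough link over all directions, we conclude that

$$
b_N(\delta)\to0\qquad\text{for every }\delta>0 . \tag{20}
$$

### C. Free Energy

From now on $B$ is a box of $\ell^3\times N_t$ sites containing the origin, with $\ell$ a power of two. Its diameter is smaller than $\ell'=3\ell+N_t$.

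Fix $\varepsilon>0$, and use Eq. (18) to choose $R$ with ${\rm Prob}(|Y_0|>R)<1/4$. Around each $y_0\in[-R,R]$, Eq. (17) with $t=0$ provides an interval $(y_0-2\eta,y_0+2\eta)$. A finite number $k$ of the half-size intervals cover $[-R,R]$. Let $\delta$ be the smallest of their $\eta$'s divided by $\ell'$.

If $|Y_0|\le R$ and $B$ has no $\delta$-rough link, then all values of $Y$ in $B$ lie in one of the $k$ full intervals. The probability of a rough link in $B$ is at most $4|B|b_N(\delta)$, which tends to zero. For large $N$ we therefore have

$$
\tfrac12\le k\,e^{|B|(F_N-\Phi_0+\varepsilon)} .
$$

The number $k$ does not depend on $\ell$. Letting $N\to\infty$, then $\ell\to\infty$, then $\varepsilon\to0$ gives $\liminf F_N\ge\Phi_0$. Together with Eq. (15), this proves (i).

The limit $\min_xV$ is a concave function of $h$. Its one-sided derivatives are the largest and smallest global minimizers of $V$. By concavity, every limit point of $F_N'(h_N\pm0)$ lies between these two values. This proves (iii). It also shows that Eq. (12) holds with equality when $x_\pm$ are the only minima.

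The same covering locates the fields. Fix $\theta>0$ and use intervals shorter than $\theta$.

- If $y_0$ does not minimize $\Phi$, Eq. (17) with $t=0$ gives $\omega\le e^{-c|B|}$ for some $c>0$.
- If $(x_0,y_0)\in\mathcal M$, take $\xi=x_0\pm\theta$ and a small $t$ of the matching sign. Since $f'(h+y_0)=x_0$, we have $f(h+y_0-t)+t\xi\ge f(h+y_0)+|t|\theta/2$. Thus the event that $Y$ is near $y_0$ throughout $B$ while $|X_B-x_0|\ge\theta$ has weight at most $2e^{-c|B|}$.

Summing over the finite cover and finally letting $R\to\infty$, we obtain

$$
\lim_{\ell\to\infty}\limsup_N\ {\rm Prob}\big[{\rm dist}\big((X_B,Y_0),\mathcal M\big)>\theta\big]=0\qquad\text{for all }\theta>0 . \tag{21}
$$

Lastly, Eq. (13) and part (i) give the uniform moment bound

$$
\langle e^{X_0}\rangle\le e^{F_N(h_N)-F_N(h_N-1)}\le C . \tag{22}
$$

### D. Phase Coexistence

Now let $h=h_c$. The values $y_\pm=V'_{\rm hid}(x_\pm)$ satisfy $y_+<y_-$, and $\Phi$ has no global minimum between them. Let $y_*$ be their midpoint. By Eq. (17), there are $\eta,c>0$, independent of $\ell$, such that the event "$|Y_z-y_*|\le\eta$ throughout $B$" has weight at most $e^{-c|B|}$ for large $N$.

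Set $\delta=\eta/\ell'$. Call a box *defective* if this event occurs in it, or if it touches a $\delta$-rough link.

Suppose that a link touching a non-defective box joined a site with $Y<y_*$ to a site with $Y\ge y_*$. Both values would be within $\delta$ of $y_*$. All values in the box would then be within $\eta$ of $y_*$, which is a contradiction. Hence all sites in a chain of adjacent non-defective boxes lie on the same side of $y_*$.

Next suppose that $k$ given boxes are all defective. Either at least $k/2$ of them are of the first kind, or at least $k/2$ touch rough links. Each box touches at most $8|B|$ links, and each link touches at most two boxes. The links fall into at most eight classes, by direction and parity, and each class tiles the lattice. In the second case, therefore, at least $k/32$ distinct rough links belong to one tiling. By Eq. (13), the probability that all $k$ boxes are defective is at most $p^k$, with

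$$
p=2e^{-c|B|/2}+16|B|\,b_N(\delta)^{1/32}. \tag{23}
$$

This becomes arbitrarily small if we take $\ell$ large and then $N$ large.

Assign to each box a label $q_b=1$ if $Y<y_*$ at its reference site (the translate of the origin), and $q_b=0$ otherwise. We cut the three-dimensional torus of boxes open into a cube and apply the Peierls argument. If $q_b\ne q_0$, then either one of these two boxes is defective or a set of defective boxes separates them. In a cube, the separating set can be chosen connected through faces, edges and corners [18]. If it has $k$ elements, it lies within distance $k$ of one of the two boxes. There are at most $C^k$ such sets, so for small $p$

$$
{\rm Prob}(q_b\neq q_0)\le Cp ,
$$

uniformly in $b$ and $L$.

We now show that the volume average $\bar X$ avoids the interval $(x_-,x_+)$. Define

$$
e_b=\begin{cases}\max(x_+-X_b,0),&q_b=1,\\ \max(X_b-x_-,0),&q_b=0.\end{cases}
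$$

Points of $\mathcal M$ with $y<y_*$ have $x\ge x_+$, and those with $y>y_*$ have $x\le x_-$. Equations (21) and (22) thus imply that $\langle e_b\rangle\to0$ as $N\to\infty$ and then $\ell\to\infty$.

Let $d(\xi)$ be the distance from $\xi$ to the complement of $(x_-,x_+)$. Treating the cases $q_0=1$ and $q_0=0$ separately, and using $X_b\ge0$, we find

$$
d(\bar X)\le\frac{|B|}\Omega\sum_b\big[e_b+(x_++X_b)\,|q_b-q_0|\big].
$$

By the Cauchy–Schwarz inequality and Eq. (22), the expectation is at most $\langle e_0\rangle+C\sqrt p$. The left side does not depend on $\ell$, so $\langle d(\bar X)\rangle\to0$ as $N\to\infty$.

Wherever $F_N$ is differentiable, $\bar X$ converges in probability to $F_N'$ as $L\to\infty$. Consequently, along every sequence of points of differentiability that tends to $h_c$,

$$
d(F_N')\to0 . \tag{24}
$$

To finish, put $\bar x=(x_++x_-)/2$. The concave function $\min_xV-h\bar x$ has a strict maximum at $h_c$. Hence $F_N(h)-h\bar x$ has a maximum at some $h_N\to h_c$, where

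$$
F_N'(h_N-0)\ge\bar x\ge F_N'(h_N+0).
$$

Choose points of differentiability on either side of $h_N$ and within $1/N$ of it, at which $F_N'$ is within $1/N$ of these one-sided derivatives. Applying Eq. (24) to both sequences gives Eq. (12).

Finally, if $V_{\rm SM}+V_{\rm hid}$ is not convex, it lies strictly above its convex envelope on some interval. Superlinear growth ensures that the maximal such interval has two contact points $x_\pm$, and the slope of the envelope there defines $-h_c$. If instead it is convex, its minimizers form an interval for every $h$. This completes the proof. ∎

### E. Critical Coupling

Suppose that the visible sector has a crossover, so that $f$ is $C^2$. Write $x(u)=f'(u)$ for its condensate and $\chi(u)=-f''(u)$ for its susceptibility.

The slope of $V_{\rm SM}$ at $x(u)$ is $-u$. Convexity therefore fails exactly when $\chi\,|V''_{\rm hid}|>1$ somewhere. Differentiating Eq. (10) gives $1/|V_{\rm hid}''|=\gamma/2+1/(4a'')$. By the theorem, there is a first-order transition for all large $N$ if, for some $u$,

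$$
\boxed{\ \chi(u)>\frac\gamma2+\Big[\frac T{4\pi}\sum_i\frac{\zeta_i^4}{M_i}\Big]^{-1}\ } \tag{25}
$$

Here the sum stands for its large-$N$ limit, with the $M_i$ evaluated at $x(u)$. On the branch where the maximum in Eq. (9) is at $\sigma=0$, the last term is absent. If the opposite strict inequality holds for every $u$, then $V$ is strictly convex and no discontinuity survives as $N\to\infty$. The criterion is thus asymptotically sharp.

In the universal case with $\gamma=0$, it reads

$$
N\zeta^3>\frac{4\pi}T\,\inf_u\frac{\sqrt{r+2x(u)}}{\chi(u)} . \tag{26}
$$

The threshold is finite, and it is positive if $\chi$ is bounded. The critical coupling therefore scales as $N^{-1/3}$.

The functions $x(u)$ and $\chi(u)$ are the condensate and susceptibility that have been measured across the SM crossover [2]. At leading order in the large-$N$ limit, no simulation of the hidden sector is needed. As a rough guide only, one may insert the tree-level value $\chi=1/2\lambda$ and the thermal mass $M=\zeta T/\sqrt3$ of Ref. [3]. For $\lambda=0.13$ this gives $N\zeta^3\approx8\pi\lambda/\sqrt3\approx1.9$.

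### F. Strength of the Transition

An interval of $x$ on which Eq. (25) holds contains no minimum of $V$ for any $h$. It therefore lies inside a single gap $(x_-,x_+)$, and its length is a lower bound on the limiting jump $\Delta x$ of the condensate.

For $\gamma=0$, these gaps can only widen as $n$ increases at fixed spectral shape. Indeed, $V_{\rm hid}$ is concave and proportional to $n$, so lowering $n$ adds a convex function. A point at which the potential has a supporting line therefore keeps one at every smaller $n$.

The strong limit requires no assumption on the visible sector beyond Eq. (5). Take the universal case with $\gamma=0$. Equation (5) implies $V_{\rm SM}(x)\ge\lambda x^2-C(1+x)$ for all $x\geq 0$, and $V_{\rm SM}(x)=\lambda x^2+O(x)$ for large $x$. With $x=n^2\xi$ and $h=n^2\tilde h$, we get

$$
n^{-4}V\ \longrightarrow\ \lambda\xi^2+\tilde h\,\xi-\frac{(2\xi)^{3/2}}{12\pi}\qquad(n\to\infty).
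$$

The convergence is uniform on compact subsets of $\xi>0$, and the lower bound controls $\xi\to0$ and $\xi\to\infty$. For one value of $\tilde h$, the limit has degenerate minima at $\xi=0$ and $\xi_c=1/(72\pi^2\lambda^2)$.

Choose $h$ so that the minima of $V$ over $\xi\le\xi_c/2$ and over $\xi\ge\xi_c/2$ are equal. The global minimizers then cluster at these two points. Defining $\phi^2=2\Delta x$, the theorem gives

$$
\frac\phi T=\frac{N\zeta^3}{6\pi\lambda}\,\big[1+o(1)\big], \tag{27}
$$

where $N\to\infty$ is taken before $n\to\infty$, at fixed lattice spacing. The one-loop strength is thus the true asymptotic value, and $\phi/T>1$ is attained for every $\lambda$ and all gauge couplings.

The phases themselves can also be identified. Condition on the $S_i$ and on the visible fields outside a finite region. The weight inside the region is that of the visible theory with mass parameter $h_N+Y_z$. By Eqs. (20) and (21), these $Y_z$ are all close to a single minimizer of $\Phi$, with probability tending to one. By Eq. (22), the distributions of the visible fields are tight. The conditional weights depend continuously on $Y$ and on the boundary fields, so they pass to the limit.

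Every local limit is therefore a mixture of Gibbs states of the visible theory alone, at mass parameters $u=h+V'_{\rm hid}(x)$, with $x$ a global minimum of $V$. This suggests that the SM sphaleron rate [19], taken at the same condensate, applies in the broken phase. That is a real-time statement, which we have not proved.

## IV. Conclusions

We have shown that a large sector of weakly coupled hidden scalars turns the electroweak crossover into a true first-order transition, in the lattice theory with dynamical gauge fields. This replaces the perturbative evidence of Ref. [3] by a proof in that regime, for any Higgs self-coupling and a general spectrum of portal couplings and masses.

The ring term of the hidden scalars becomes exact, provided it is evaluated with the full condensate and added to the exact visible potential. The boundary between crossover and first-order behaviour, which perturbation theory cannot locate, is then given by Eq. (25). The jump of the condensate follows from a double-tangent construction on Eq. (8).

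The proof gives no usable value for the minimal $N$, and that value may depend on the lattice spacing. We have not addressed the matching to zero-temperature observables, experimental limits on many light scalars, or bubble nucleation. Simulations at moderate $N$ could test how quickly Eq. (26) is approached.
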